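\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Pro}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\tp}{\mathrm{top}}

\title[Homotopy invariance of twisted $L^2$-torsion]{Homotopy invariance of $L^2$-torsion twisted by a non-unitary representation}
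\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-unitary representations, Fuglede--Kadison determinant, $L^2$-torsion, Whitehead group}
\subjclass[2020]{57Q10, 19B28, 46L10, 46L80}

\begin{document}

\begin{abstract}
Let $\Gamma$ be any group and $\rho$ any complex representation of $\Gamma$ of finite dimension $n$. We show that twisting an invertible matrix over $\CC\Gamma$ by $\rho$ raises its Fuglede--Kadison determinant to the power $n$, up to an explicit factor that is trivial when $|\det\rho|=1$. For such $\rho$, the $\rho$-twisted $L^2$-torsion minus $n$ times the untwisted one is therefore a homotopy invariant, for every group. For sofic groups the twisted $L^2$-torsion is itself a homotopy invariant.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Gamma$ be a discrete group and $\rho:\Gamma\to\GL_n(\CC)$ a representation, which we do not assume to be unitary. A matrix $A=\sum_g A_g\,g$ over $\CC\Gamma$ can be \emph{twisted} by $\rho$, which gives
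$$A_\rho=\sum_{g\in\Gamma}\big(A_g\otimes\rho(g)\big)\,g .$$
In \cite{Luck18}, L\"uck applied this operation to the boundary matrices of a finite free $\Gamma$-CW-complex $X$. He obtained twisted $L^2$-Betti numbers and a twisted $L^2$-torsion, which we denote by $t^{(2)}(X;\rho)$. He asked whether twisting simply multiplies the Betti numbers by $n$. This was proved for sofic groups by Boschheidgen and Jaikin-Zapirain \cite{BJ} and for locally indicable groups by Kielak and Sun \cite{KS}. The torsion, on the other hand, depends on $\rho$ in an essential way. For characters it is the $L^2$-Alexander torsion (cf.\ \cite{Liu}), and for hyperbolic $3$-manifolds it has been studied as a function on the character variety by B\'enard and Raimbault \cite{BR}. We refer to \cite[Section 12]{KKL} for a survey.

The number $t^{(2)}(X;\rho)$ is computed from a cell structure. A homotopy equivalence changes it by $\log\det A_\rho$, where $A\in\GL_k(\ZZ\Gamma)$ represents the Whitehead torsion and $\det$ is the Fuglede--Kadison determinant. Whether the twisted torsion is a homotopy invariant is thus a question about twisted determinants of invertible matrices. The purpose of this article is to compute these determinants, for all groups and all representations.

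Let us recall what happens without twisting. L\"uck's conjecture on the homotopy invariance of $L^2$-torsion says that $\det A=1$ for all $A\in\GL_k(\ZZ\Gamma)$ (cf.\ \cite[Conjecture 3.94]{Luck02}). It follows from the determinant conjecture, which predicts $\det A\geq1$ for integral matrices. The latter was proved for sofic groups by Elek and Szab\'o \cite{ES}, after work of Schick \cite{Schick}, and a counterexample for general groups has recently been given in \cite{OAI}.

This argument does not extend to the twisted case, even for sofic groups, because $A_\rho$ is no longer integral. If $\rho$ takes values in the integers of a number field, it only controls the product of the determinants over the Galois conjugates of $\rho$. A deformation argument is not available either, since $\rho$ may be rigid and far from every unitary representation. There is of course nothing to prove when $\Wh(\Gamma)=0$, as the Farrell--Jones conjecture predicts for torsion-free $\Gamma$. We know of no earlier result that covers all representations without such a $K$-theoretic hypothesis on $\Gamma$.

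We will prove the following two theorems. For $A\in\GL_k(\CC\Gamma)$ with inverse $B$, and for a homomorphism $\psi:\Gamma\to\RR$, put
$$\langle A,\psi\rangle=\Rea\sum_{g\in\Gamma}\psi(g)\,\Tr\big(A_gB_{g^{-1}}\big).$$
We call $\rho$ \emph{unimodular} if $|\det\rho(g)|=1$ for all $g$.

\begin{Theo}\label{main}
Let $\Gamma$ be any group, $\rho:\Gamma\to\GL_n(\CC)$ any representation and $A\in\GL_k(\CC\Gamma)$. Then
$$\log\det A_\rho=n\log\det A+\big\langle A,\log|\det\rho|\big\rangle .$$
In particular $\det A_\rho=(\det A)^n$ if $\rho$ is unimodular.
\end{Theo}

The twisted torsion of $X$ is defined when the twisted $L^2$-chain complex is $L^2$-acyclic and of determinant class. This condition is invariant under homotopy equivalence.

\begin{Theo}\label{torsion}
Let $\Gamma$ be any group and $\rho:\Gamma\to\GL_n(\CC)$ a unimodular representation. Let $X$ and $Y$ be $\Gamma$-homotopy equivalent finite free $\Gamma$-CW-complexes whose $\rho$-twisted torsion is defined.
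\begin{enumerate}
\item If their untwisted torsion is also defined, then
$$t^{(2)}(X;\rho)-n\,t^{(2)}(X)=t^{(2)}(Y;\rho)-n\,t^{(2)}(Y).$$
\item If the Fuglede--Kadison determinant is trivial on $\Wh(\Gamma)$, for example if $\Gamma$ is sofic, then $t^{(2)}(X;\rho)=t^{(2)}(Y;\rho)$.
\end{enumerate}
\end{Theo}

Thus, for every group, the twisted homotopy invariance problem is reduced to the untwisted one. In particular, for a closed aspherical manifold with sofic fundamental group, the twisted torsion as a function on the $\mathrm{SL}_n(\CC)$-character variety depends only on that group.

The proof compares two properties of the sequence
$$a_m=n^{-m}\log\det A_{\rho^{\otimes m}},\qquad m\geq 0,$$
for unimodular $\rho$. On the one hand $a_m=O(\sqrt m)$, because $A$ and $A^{-1}$ have finite support and a typical constituent of $\rho^{\otimes m}$ has highest weight of size $\sqrt m$. On the other hand $a_m$ is a polynomial in $m$, because twisting by $\rho$ differs from multiplication by $n$ by a locally nilpotent operator on homotopy $K$-theory. A polynomial of growth $O(\sqrt m)$ is constant, and the equality $a_1=a_0$ is the theorem.

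The nilpotence comes from the Farrell--Jones conjecture. We need it only for the image of $\rho$, and only when $\rho$ has algebraic entries, where it is a theorem of R\"uping \cite{Ruping}. The group $\Gamma$ itself is moved into the coefficients. Passing to the image of a representation and specializing to algebraic points are ideas from Weinberger's work on $\eta$-invariants \cite{Weinberger}. The action of representations on $K$-theory by tensor product goes back to Swan \cite{Swan}. To pass from $K$-theory to determinants we use the twisted crossed products of Gomez-Aparicio \cite{GA} and an argument in the manner of de la Harpe and Skandalis \cite{HS}.

Our method uses the inverse of $A$ in an essential way. It does not answer L\"uck's questions on whether twisting preserves $L^2$-Betti numbers and determinant class over arbitrary groups \cite[Questions 0.1 and 0.3]{Luck18}, and we do not prove the untwisted conjecture.

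\section{Twisted determinants}

\subsection{Definitions and main properties}

Let $N$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\tau_k=\Tr\otimes\tau$ be the unnormalized trace on $M_k(N)$. For $X\in\GL_k(N)$ we write
$$D(X)=\log\det X=\tau_k(\log|X|).$$
We use the following standard facts (cf.\ \cite{FK} and \cite[Section 3.2]{Luck02}).
\begin{itemize}
\item[(D1)] $D(XY)=D(X)+D(Y)$ and $D(X\oplus Y)=D(X)+D(Y)$.
\item[(D2)] $D$ is norm continuous on $\GL_k(N)$, and $D(X)\leq k\log\|X\|$.
\item[(D3)] For a $C^1$ path in $\GL_k(N)$ we have $\frac{d}{dt}D(X_t)=\Rea\tau_k(X_t^{-1}\dot X_t)$. In particular $D(e^Y)=\Rea\tau_k(Y)$.
\end{itemize}

Let $M$ be a von Neumann algebra with a faithful normal tracial state, and let $\Lambda$ be a group. We denote by $M[\Lambda]$ the algebraic group ring, in which $\Lambda$ commutes with $M$. It is a subalgebra of $N=M\,\overline{\otimes}\,\cN(\Lambda)$, where $\cN(\Lambda)$ is the group von Neumann algebra. By (D1), $D$ defines a homomorphism
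$$D:K_1(M[\Lambda])\to\RR .$$

\begin{Def}
Let $\rho:\Lambda\to\GL_n(\CC)$ be a representation. For $A=\sum_gA_g\,g\in M_k(M[\Lambda])$, with $A_g\in M_k(M)$, we put
$$A_\rho=\sum_g\big(A_g\otimes\rho(g)\big)\,g\in M_{kn}(M[\Lambda]).$$
\end{Def}

The map $A\mapsto A_\rho$ is a unital ring homomorphism, and it induces an endomorphism $T_\rho$ of $K_1(M[\Lambda])$. We have $(A_\rho)_\sigma=A_{\rho\otimes\sigma}$, so that $T_\rho^m=T_{\rho^{\otimes m}}$. Since the trace only sees the coefficient of the identity element,
\begin{equation}\label{trace}
\tau_{kn}(A_\rho)=n\,\tau_k(A).
\end{equation}

\begin{Example}
Equality of the traces does not by itself give equality of the determinants. Let $\Lambda=\ZZ$ be generated by $u$, and take $A=1-u/2$ and $\rho(u)=\mathrm{diag}(3,1/3)$. Both $A$ and $A_\rho$ are invertible over $\cN(\ZZ)$, and $\rho$ is unimodular. Jensen's formula gives $\det A=1$ and $\det A_\rho=3/2$. So in Theorem \ref{main} it matters that the inverse has entries in the group ring.
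\end{Example}

\subsection{Functoriality}

In this subsection $M=\CC$. The next two lemmas allow us to change the group and to normalize $\rho$.

\begin{Lemma}\label{subgroups}
Let $\Gamma_0$ be a subgroup of $\Gamma$, let $\rho$ be a representation of $\Gamma$, and let $\rho_0$ be its restriction to $\Gamma_0$.
\begin{enumerate}
\item For $A\in\GL_k(\CC\Gamma_0)$, the numbers $D(A)$ and $D(A_\rho)$ are the same whether they are computed over $\Gamma_0$ or over $\Gamma$.
\item Suppose that $\Gamma_0$ has finite index $d$. For each $A\in\GL_k(\CC\Gamma)$ there is a matrix $\res A\in\GL_{kd}(\CC\Gamma_0)$ such that
$$D(\res A)=d\,D(A)\quad\text{and}\quad D\big((\res A)_{\rho_0}\big)=d\,D(A_\rho).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
The number $D(X)$ is determined by the moments of $X^*X$. This gives (1), since the inclusion $\CC\Gamma_0\subset\CC\Gamma$ preserves the involution and the trace.

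For (2), choose representatives $t_1,\dots,t_d$ of $\Gamma/\Gamma_0$. For $g\in\Gamma$, let $\res g$ be the $d\times d$ matrix whose $(i,j)$ entry is $t_i^{-1}gt_j$ if this element lies in $\Gamma_0$, and $0$ otherwise. This extends to a unital $*$-homomorphism $\res:M_k(\CC\Gamma)\to M_{kd}(\CC\Gamma_0)$ that multiplies traces by $d$. Hence it multiplies $D$ by $d$. Finally, $\rho(t_i^{-1}gt_j)=\rho(t_i)^{-1}\rho(g)\rho(t_j)$. After reordering the indices, $(\res A)_{\rho_0}$ is therefore conjugate to $\res(A_\rho)$ by the block diagonal matrix with blocks $1_k\otimes\rho(t_i)$.
\end{proof}

\begin{Lemma}\label{characters}
Let $\psi:\Gamma\to\RR$ be a homomorphism and $A\in\GL_k(\CC\Gamma)$. For $t\in\RR$,
$$D(A_{e^{t\psi}})=D(A)+t\,\langle A,\psi\rangle .$$
\end{Lemma}

\begin{proof}
Let $B=A^{-1}$. The inverse of $X_t=A_{e^{t\psi}}$ is $B_{e^{t\psi}}$, so
$$\tau_k(X_t^{-1}\dot X_t)=\sum_g e^{t\psi(g^{-1})}\,\psi(g)\,e^{t\psi(g)}\,\Tr(B_{g^{-1}}A_g)=\sum_g\psi(g)\Tr(A_gB_{g^{-1}}).$$
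We conclude by (D3).
\end{proof}

\subsection{Growth along tensor powers}

We return to general coefficients $M$. The obvious norm estimate gives $n^{-m}D(A_{\rho^{\otimes m}})=O(m)$, which would not be enough for us. For unimodular representations one can do better.

\begin{Pro}\label{growth}
Let $\rho:\Lambda\to\GL_n(\CC)$ be unimodular and let $A\in\GL_k(M[\Lambda])$. There is a constant $C$ such that, for all $m\geq 1$,
$$\big|\,n^{-m}D(A_{\rho^{\otimes m}})\big|\leq C\sqrt m .$$
\end{Pro}

We deduce this from the following lemma. If $h\in\GL_n(\CC)$ has polar decomposition $h=ue^H$, with $u$ unitary and $H$ Hermitian, we put $\ell(h)=(\Tr H^2)^{1/2}$.

\begin{Lemma}\label{casimir}
For each $m$ there is an orthogonal decomposition $(\CC^n)^{\otimes m}=\bigoplus_\omega E_\omega$ into $\GL_n(\CC)$-invariant subspaces, indexed by finitely many real numbers $\omega\geq0$, with the following properties.
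\begin{enumerate}
\item If $|\det h|=1$, then $h^{\otimes m}$ has norm at most $e^{\ell(h)\sqrt\omega}$ on $E_\omega$.
\item $n^{-m}\sum_\omega\sqrt\omega\,\dim E_\omega\leq\sqrt{mn}$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{growth}]
Put $c=\sum_g\|A_g\|$, and let $r$ be the maximum of $\ell(\rho(g))$ over the support of $A$. The matrix $A_{\rho^{\otimes m}}$ is unitarily equivalent to the direct sum of the twists of $A$ by the representations $E_\omega$. The summand indexed by $\omega$ is invertible and has size $k\dim E_\omega$. By part (1) of the lemma, its norm is at most $ce^{r\sqrt\omega}$. So (D1), (D2) and part (2) give
$$n^{-m}D(A_{\rho^{\otimes m}})\leq k\,n^{-m}\sum_\omega\big(\log c+r\sqrt\omega\big)\dim E_\omega\leq k\log c+kr\sqrt{mn}.$$
The same estimate for $A^{-1}$, which also has finite support, gives the lower bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{casimir}]
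For a matrix $H$, let $H^{(m)}$ be the sum of the $m$ operators on $(\CC^n)^{\otimes m}$ that act by $H$ on one factor and by the identity on the others. Let $H_1,\dots,H_{n^2-1}$ be an orthonormal basis of the traceless Hermitian matrices, for the scalar product $\Tr(HH')$. Consider the Casimir operator
$$\Omega=\sum_a\big(H_a^{(m)}\big)^2 .$$
It is positive and does not depend on the choice of the basis. Hence it commutes with $u^{\otimes m}$ for every unitary $u$. By differentiation it commutes with $H^{(m)}$ for every Hermitian $H$, and so with all of $\GL_n(\CC)$. Let $E_\omega$ be its eigenspace for the eigenvalue $\omega$.

If $h=ue^H$ and $|\det h|=1$, then $H$ is traceless. Choosing a basis whose first vector is proportional to $H$, we get $(H^{(m)})^2\leq\ell(h)^2\,\Omega$. Thus $H^{(m)}$ has norm at most $\ell(h)\sqrt\omega$ on $E_\omega$. Since $h^{\otimes m}=u^{\otimes m}\exp H^{(m)}$, this proves (1).

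As $H_a$ is traceless, the cross terms in $(H_a^{(m)})^2$ have trace zero, and $n^{-m}\Tr\,(H_a^{(m)})^2=m/n$. Therefore
$$n^{-m}\sum_\omega\omega\dim E_\omega=n^{-m}\Tr\Omega=\frac{m(n^2-1)}{n}\leq mn .$$
Part (2) follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Twisting in $K$-theory}

We denote by $\KH$ Weibel's homotopy $K$-theory \cite{Weibel}. For a ring $R$, the spectrum $\KH(R)$ is the realization of the simplicial spectrum $K(R[\Delta^\bullet])$. Here $K$ is non-connective algebraic $K$-theory and $R[\Delta^p]=R[t_0,\dots,t_p]/(\sum t_i-1)$. There is a natural map $K_1(R)\to\KH_1(R)$.

Throughout this section $\rho:\Lambda\to\GL_n(\CC)$ is an arbitrary representation. The ring homomorphism $M[\Lambda]\to M_n(M[\Lambda])$, $a\mapsto a_\rho$, induces an endomorphism of $\KH_1(M[\Lambda])$ that is compatible with the one on $K_1$. We denote it again by $T_\rho$.

\subsection{Twisted crossed products}

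The homomorphism $D$ is not homotopy invariant, as one sees on scalars. The difference between the twisted and the untwisted determinant, however, is homotopy invariant in the following sense.

\begin{Pro}\label{homotopy}
If $x\in K_1(M[\Lambda])$ has image zero in $\KH_1(M[\Lambda])$, then $D(T_\rho x)=n\,D(x)$.
\end{Pro}

\begin{Def}
Let $\cB$ be the completion of $M[\Lambda]$ for the norm
$$\|a\|_{\cB}=\max\big(\|a\|_N,\ \|a_\rho\|_{M_n(N)}\big),\qquad N=M\,\overline{\otimes}\,\cN(\Lambda).$$
\end{Def}

This unital Banach algebra is the reduced crossed product of $M$ by the trivial action of $\Lambda$, twisted by $1\oplus\rho$, in the sense of \cite[Section 1]{GA}. We write $K_1^{\tp}(\cB)=\GL(\cB)/\GL(\cB)_0$. Proposition \ref{homotopy} is an immediate consequence of the next two lemmas.

\begin{Lemma}\label{factor}
The homomorphism $x\mapsto D(T_\rho x)-n\,D(x)$ factors through the natural map $K_1(M[\Lambda])\to K_1^{\tp}(\cB)$.
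\end{Lemma}

\begin{proof}
The maps $a\mapsto a$ and $a\mapsto a_\rho$ extend to continuous unital homomorphisms $\theta_1:\cB\to N$ and $\theta_\rho:\cB\to M_n(N)$. The formula
$$\Phi(X)=D(\theta_\rho X)-n\,D(\theta_1X)$$
defines a homomorphism $\GL(\cB)\to\RR$ that extends the given one. By \eqref{trace} and continuity, $\tau_{kn}(\theta_\rho Y)=n\,\tau_k(\theta_1Y)$ for all $Y\in M_k(\cB)$. So (D3) gives $\Phi(e^Y)=0$. The exponentials generate the identity component of $\GL_k(\cB)$, and therefore $\Phi$ vanishes on it.
\end{proof}

\begin{Lemma}\label{comparison}
Let $R\to\cB$ be a unital homomorphism from a ring to a complex Banach algebra. If $x\in K_1(R)$ has image zero in $\KH_1(R)$, then it has image zero in $K_1^{\tp}(\cB)$.
\end{Lemma}

This is a standard property of the comparison between algebraic and topological $K$-theory (cf.\ \cite{Cortinas}). We include the argument for completeness.

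\begin{proof}
For a ring $I$, not necessarily unital, put $PI=tI[t]$ and $\Omega I=t(t-1)I[t]$. Evaluation at $1$ gives an extension $0\to\Omega I\to PI\to I\to0$. It has boundary maps $\partial:K_j(I)\to K_{j-1}(\Omega I)$ for $j\leq1$. One has
$$\KH_1(R)=\varinjlim_{j\geq0}K_{-j}(\Omega^{j+1}R),$$
where the transition maps and the map from $K_1(R)$ are given by $\partial$ (cf.\ \cite[Section 5]{Cortinas} and \cite[Section 8]{CT}). By hypothesis there is thus a $j$ such that $\partial^{j+1}x=0$.

Regard polynomials as continuous functions on $[0,1]$. This maps the extensions above, for $I=R,\Omega R,\Omega^2R,\dots$, to the cone extensions of $\cB$ and of its iterated suspensions. The comparison maps $K_j\to K_j^{\tp}$, $j\leq 1$, commute with boundary maps (cf.\ \cite[Section 3]{Cortinas}). So the image of $x$ in $K_1^{\tp}(\cB)$ is killed by a composite of topological boundary maps of cone extensions. These are isomorphisms, because cones are contractible.
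\end{proof}

\subsection{Compatibility with the assembly map}

We first recall the construction of Davis and L\"uck \cite{DL}. Let $R$ be a ring and $S$ a $\Lambda$-set. Let $\cA_R(S)$ be the following additive category. Its objects are the finite sequences in $S$. A morphism from $(s_j)$ to $(s'_i)$ is a matrix whose $(i,j)$ entry is a finite sum $\sum a_g\,g$, with $a_g\in R$ and $gs_j=s'_i$. Composition is matrix multiplication. If $S$ is a point, this is the category of finitely generated free $R[\Lambda]$-modules.

The functor that sends an orbit $\Lambda/H$ to the realization of the simplicial spectrum $K(\cA_{R[\Delta^\bullet]}(\Lambda/H))$ defines a $\Lambda$-homology theory $H_*^\Lambda(-;\mathbf{KH}_R)$. Its value on $\Lambda/H$ is $\KH_*(R[H])$. The projection from $E\Lambda$ to a point induces the assembly map
$$\mu:H_*^\Lambda(E\Lambda;\mathbf{KH}_R)\longrightarrow\KH_*(R[\Lambda]).$$

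\begin{Theo}[R\"uping, Bartels--L\"uck]\label{FJ}
If $\Lambda$ is a torsion-free subgroup of $\GL_r(\QQ)$ for some $r$, then $\mu$ is bijective for every ring $R$.
\end{Theo}

Indeed, R\"uping \cite{Ruping}, extending the case of $\GL_r(\ZZ)$ due to Bartels, L\"uck, Reich and R\"uping \cite{BLRR}, proved the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories for $\GL_r(\QQ)$. This version of the conjecture passes to subgroups \cite{BaR}. Bartels and L\"uck \cite[Section 8]{BL} showed that if the conjecture holds for $\Lambda$ and all the rings $R[x_1,\dots,x_p]$, then the $\KH$-assembly map for the family of finite subgroups is bijective. For torsion-free $\Lambda$, that map is $\mu$.

\begin{Pro}\label{nilpotent}
Suppose that $\mu$ is surjective in degree $1$ for $R=M$. Then for every $y\in\KH_1(M[\Lambda])$ there is an integer $d$ such that $(T_\rho-n)^dy=0$.
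\end{Pro}

The proposition follows from the fact that twisting lifts to the whole homology theory and is trivial on free orbits. We abbreviate $H_*=H_*^\Lambda(-;\mathbf{KH}_M)$.

\begin{Lemma}\label{lift}
There is an endomorphism $T$ of the $\Lambda$-homology theory $H_*$ that equals $T_\rho$ on $H_1(\mathrm{pt})$ and equals multiplication by $n$ on $H_*(\Lambda/1)$.
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{nilpotent}]
Let $Z_p$ be the $p$-skeleton of $E\Lambda$, with $Z_{-1}=\emptyset$. The group $H_*(Z_p,Z_{p-1})$ is a direct sum of shifted copies of $H_*(\Lambda/1)$, so $T-n$ vanishes on it. By the exact sequence of the pair, $T-n$ maps $H_*(Z_p)$ into the image of $H_*(Z_{p-1})$. By induction, $(T-n)^{p+1}=0$ on $H_*(Z_p)$.

Now $H_1(E\Lambda)$ is the direct limit of the groups $H_1(Z_p)$, and $\mu$ is surjective. So $y$ is the image of an element of some $H_1(Z_p)$ under the projection to a point. Since $T$ is natural, $(T_\rho-n)^{p+1}y=0$.
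\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
Let $R$ be a $\CC$-algebra and $S$ a $\Lambda$-set. We define an additive functor $T_S$ from $\cA_R(S)$ to itself. On objects, it repeats each term of a sequence $n$ times. On morphisms, it replaces each entry $\sum a_g\,g$ by the $n\times n$ block $\sum a_g\rho(g)\,g$. This respects composition, because $\rho$ is a homomorphism and scalars are central in $R$.

The functors $T_S$ commute strictly with maps of $\Lambda$-sets and with homomorphisms of $\CC$-algebras. Taking $R=M[\Delta^\bullet]$, we get an endomorphism of the functor from orbits to spectra that defines $H_*$, and hence an endomorphism $T$ of $H_*$. When $S$ is a point, $T_S$ is the twisting by $\rho$.

Now let $S=\Lambda/1$. The full subcategory of $\cA_R(S)$ on the sequences $(1,\dots,1)$ is the category of finitely generated free $R$-modules, and its inclusion is an equivalence. This subcategory is preserved by $T_S$. Its morphisms involve only $g=1$, so on it $T_S$ is the direct sum of $n$ copies of the identity functor. Thus $T$ is multiplication by $n$ on $H_*(\Lambda/1)=\KH_*(M)$.
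\end{proof}

\section{Determinants of invertible matrices}

We first treat torsion-free linear groups over $\QQ$, with arbitrary coefficients $M$. The freedom in the choice of $M$ will then give the result for all groups.

\subsection{Coefficients in a finite von Neumann algebra}

\begin{Theo}\label{coefficients}
Let $\Lambda$ be a torsion-free group that embeds in $\GL_r(\QQ)$ for some $r$. Let $\rho:\Lambda\to\GL_n(\CC)$ be a unimodular representation, and let $M$ be a von Neumann algebra with a faithful normal tracial state. Then $D(A_\rho)=n\,D(A)$ for every $A\in\GL_k(M[\Lambda])$.
\end{Theo}

\begin{proof}
Let $x\in K_1(M[\Lambda])$ be the class of $A$, and put
$$a_m=n^{-m}D(T_\rho^mx)=n^{-m}D(A_{\rho^{\otimes m}}),\qquad m\geq0 .$$
By Theorem \ref{FJ} and Proposition \ref{nilpotent}, there is an integer $d$ such that $(T_\rho-n)^dx$ has image zero in $\KH_1(M[\Lambda])$. The same is then true of $T_\rho^m(T_\rho-n)^dx$ for every $m\geq0$. Applying Proposition \ref{homotopy} to this element, we get
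$$D\big(T_\rho^m(T_\rho-n)^{d+1}x\big)=0 .$$
After expanding and dividing by $n^{m+d+1}$, this reads
$$\sum_{j=0}^{d+1}(-1)^{d+1-j}\binom{d+1}{j}a_{m+j}=0\qquad\text{for all }m\geq 0 .$$
So there is a polynomial $P$ of degree at most $d$ with $a_m=P(m)$ for all $m\geq0$. By Proposition \ref{growth}, $P(m)=O(\sqrt m)$. Hence $P$ is constant, and $a_1=a_0$.
\end{proof}

\subsection{Arbitrary groups}

Theorem \ref{main} follows from its special case for representations with algebraic entries, which is the following lemma.

\begin{Lemma}\label{algebraic}
The formula of Theorem \ref{main} holds if $\Gamma$ is finitely generated and $\rho(\Gamma)\subset\GL_n(\overline{\QQ})$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{subgroups}(1), we may replace $\Gamma$ by the subgroup generated by the supports of $A$ and $A^{-1}$. So we assume that $\Gamma$ is finitely generated. Then $\mathrm{Hom}(\Gamma,\GL_n(\CC))$ is the set of complex points of an affine algebraic set defined over $\QQ$.

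The points with algebraic coordinates are dense in this set for the usual topology. Indeed, separate real and imaginary parts and intersect with an open box with rational vertices. We obtain a semialgebraic set defined over $\QQ$. If it is non-empty, it has a real algebraic point by the Tarski--Seidenberg principle.

The matrix $A_\rho$ is invertible for every $\rho$, and it depends norm continuously on $\rho$. By (D2), the left side of the formula is continuous in $\rho$. The right side is clearly continuous, and the two agree on a dense set by Lemma \ref{algebraic}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{algebraic}]
Put $\psi=\log|\det\rho|$, $\sigma=e^{-\psi/n}\rho$ and $A'=A_{e^{\psi/n}}\in\GL_k(\CC\Gamma)$. Then $\sigma$ is unimodular and $A_\rho=A'_\sigma$. By Lemma \ref{characters},
$$n\,D(A')=n\,D(A)+\langle A,\psi\rangle .$$
It is therefore enough to show that $D(A'_\sigma)=n\,D(A')$.

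The finitely generated group $\rho(\Gamma)$ lies in $\GL_n(F)$ for some number field $F$. By restriction of scalars, it embeds in $\GL_r(\QQ)$ with $r=n[F:\QQ]$. By Selberg's lemma it has a torsion-free subgroup $\Lambda$ of finite index. Put $\Gamma_0=\rho^{-1}(\Lambda)$, and let $\sigma_0$ be the restriction of $\sigma$ to $\Gamma_0$. By Lemma \ref{subgroups}(2), it is enough to show that
\begin{equation}\label{goal}
D(A''_{\sigma_0})=n\,D(A'')\qquad\text{for all }l\text{ and all }A''\in\GL_l(\CC\Gamma_0).
\end{equation}

Take $M=\cN(\Gamma_0)$. The injective homomorphism $\Gamma_0\to\Gamma_0\times\Lambda$, $g\mapsto(g,\rho(g))$, induces a ring homomorphism
$$\delta:\CC\Gamma_0\longrightarrow\CC[\Gamma_0\times\Lambda]\subset M[\Lambda].$$
Since $M\,\overline{\otimes}\,\cN(\Lambda)=\cN(\Gamma_0\times\Lambda)$, Lemma \ref{subgroups}(1) shows that $\delta$ preserves $D$. Let $\bar\sigma$ be the unimodular representation $h\mapsto|\det h|^{-1/n}h$ of $\Lambda$. Then $\sigma_0(g)=\bar\sigma(\rho(g))$ for $g\in\Gamma_0$, and so $\delta(A''_{\sigma_0})=\delta(A'')_{\bar\sigma}$. Theorem \ref{coefficients}, applied to $\delta(A'')$ and $\bar\sigma$, gives
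$$D(A''_{\sigma_0})=D\big(\delta(A'')_{\bar\sigma}\big)=n\,D\big(\delta(A'')\big)=n\,D(A''),$$
which is \eqref{goal}.
\end{proof}

\subsection{Twisted $L^2$-torsion}

Let $C$ be a finite chain complex of based free $\CC\Gamma$-modules. Twisting its boundary matrices by $\rho$ and completing, we obtain a finite Hilbert $\cN(\Gamma)$-chain complex $C_\rho$. Suppose that $C_\rho$ is $L^2$-acyclic and of determinant class. Its $L^2$-torsion is then
$$t^{(2)}(C_\rho)=-\sum_p(-1)^p\log\det\big((c_p)_\rho\big),$$
where $c_p$ is the $p$-th boundary matrix and each determinant is taken on the orthogonal complement of the kernel. Other conventions for left and right modules replace $\rho$ by its dual, which does not affect our statements.

For a finite free $\Gamma$-CW-complex $X$, one takes for $C$ the cellular chain complex $C(X)$ with a cellular basis, and puts $t^{(2)}(X;\rho)=t^{(2)}(C(X)_\rho)$. Another cellular basis differs from the first by a permutation and by elements $\pm g$. The twist of $\pm g$ has determinant $|\det\rho(g)|$. So for unimodular $\rho$ the torsion does not depend on the basis.

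\begin{proof}[Proof of Theorem \ref{torsion}]
Let $f:X\to Y$ be a cellular $\Gamma$-homotopy equivalence. The mapping cone $K$ of $C(f)$ is a contractible based free $\ZZ\Gamma$-chain complex. Let $c$ be its differential and $\gamma$ a chain contraction. The map $c+\gamma:K_{\mathrm{odd}}\to K_{\mathrm{even}}$ is given by a matrix $A\in\GL_k(\ZZ\Gamma)$, which represents the Whitehead torsion of $f$.

Twisting is an additive functor. Thus $K_\rho$ is the mapping cone of $C(f)_\rho$, and $\gamma_\rho$ is a contraction of it. By \cite[Lemma 3.41]{Luck02}, the complex $K_\rho$ is $L^2$-acyclic and of determinant class, and $t^{(2)}(K_\rho)=\log\det A_\rho$. We apply the sum formula \cite[Theorem 3.35]{Luck02} to the exact sequence
$$0\to C(Y)_\rho\to K_\rho\to\Sigma C(X)_\rho\to0 .$$
It shows that $t^{(2)}(X;\rho)$ is defined if and only if $t^{(2)}(Y;\rho)$ is. In that case, together with Theorem \ref{main}, it gives
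\begin{equation}\label{difference}
t^{(2)}(Y;\rho)-t^{(2)}(X;\rho)=\log\det A_\rho=n\log\det A .
\end{equation}

If the untwisted torsion is defined, the same formula for the trivial representation gives $t^{(2)}(Y)-t^{(2)}(X)=\log\det A$. Comparing with \eqref{difference} proves (1).

If the determinant is trivial on $\Wh(\Gamma)$, the right side of \eqref{difference} is zero. This hypothesis holds when $\Gamma$ is sofic: by \cite{ES} we then have $\det A\geq1$ and $\det A^{-1}\geq1$, so that $\det A=1$. This proves (2).
\end{proof}

\end{document}
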